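\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}

\title{Higher Spin-Statistics Is Equivalent to Unitarity\\ for Invertible Quantum Field Theories}
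\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Krulewski, M\"uller and Stehouwer showed that a unitary invertible field theory is equivariant for the higher spin and higher statistics actions of the stable orthogonal group $\Or$. We prove the converse, in every dimension and for every stable tangential structure, and we classify the equivariance data. We also show that a given reflection structure extends to all of $\Or$ exactly when the partition function of the sphere is positive. Both statements hold for the target $I\C^\times$, where the original theorem was left open. The results are sharp. The subgroup $\Or_{n+1}$ detects unitarity in dimension $n$, while $\Or_n$ in general does not. No other action on $I\Z$ satisfies the theorem, and $\Or$ cannot be enlarged, for instance to $\PL$.
\end{abstract}

\section{Introduction}

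A quantum field theory with states of negative norm need not obey the usual relation between spin and statistics. Ghost fields, which are anticommuting scalars, are the standard example. The spin-statistics theorem can therefore be read as a test for unitarity: if a full rotation does not act by the fermion parity $(-1)^F$, then the theory is not unitary. This test is not conclusive, even for invertible theories. There is an invertible three-dimensional spin theory which passes it and has partition function $-1$ on $S^3$ (see Section~\ref{sec:outlook}). In a unitary theory that number is the squared norm of a state.

The test has a homotopical refinement. Reflections and full rotations generate $\pi_0$ and $\pi_1$ of the stable orthogonal group $\Or$, and Johnson-Freyd~\cite{JF} proposed a link between spin-statistics and the whole of $\Or$. The ordinary theorem was proved for invertible topological theories in~\cite[Section 11]{FH} and for non-extended topological theories in~\cite{Ste}. Krulewski, M\"uller and Stehouwer~\cite{KMS} then defined a \emph{higher spin} action of $\Or$ on the Madsen--Tillmann spectrum of a stable tangential structure $H$, and a \emph{higher statistics} action on the Anderson dual $I\Z$ of the sphere. They proved that a unitary invertible theory
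\[
\cZ\colon \Sigma^nMTH_n\longrightarrow \Sigma^{n+1}I\Z
\]
carries equivariance data for these actions. Such data is called a \emph{higher spin-statistics connection}.

In this paper we show that the refined test is conclusive (Theorem~\ref{thm:main}):
\begin{quote}
\emph{An invertible field theory has a higher spin-statistics connection if and only if it is unitary.}
\end{quote}
We also determine the space of all connections on a theory. In the forward direction, we replace the extended positivity assumed in~\cite{KMS} by one inequality. A reflection structure, positive or not, extends to a higher spin-statistics connection if and only if $\cZ(S^n)>0$. For the target $I\Z$ this refers to a sign defined in Section~\ref{sec:sign}.

The case of the target $\Sigma^nI\C^\times$ is left open in~\cite{KMS}, because some unitary theories with this target are not bordism invariants. We prove both of our equivalences for it, using an action of $\Or$ that extends complex conjugation.

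We then show that these statements are sharp in three respects. First, equivariance for $\Or_k$ automatically extends to $\Or$, and so implies unitarity, once $k\geq n+1$. For the target $I\Z$, the least $k\geq 1$ for which it always extends is as follows (Theorem~\ref{thm:rank}):
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
H & \text{stable framings} & \SO & \Spin & \String\\ \hline
k & n+1 & 1+(n \bmod 4) & 1+(n \bmod 8) & 1+(n \bmod 16)
\end{array}
\end{equation}
Second, higher statistics is the only action of $\Or$ on $I\Z$ for which all unitary theories are equivariant (Theorem~\ref{thm:unique}). Third, the analogous theorem fails for the larger groups $\PL$, $\mathrm{Top}$ and $GL_1(\Sph)$ (Theorem~\ref{thm:maximal}).

The main step is to identify the stabilization map, after passing to twisted homotopy orbits, with the inclusion $MTH\wedge (B\Or_n)_+\to MTH\wedge B\Or_+$. This inclusion has a retraction by a theorem of Mitchell and Priddy~\cite{MP}. The product decomposition behind the identification goes back to M\"uller and Stehouwer~\cite{MS}. They use it for the truncated group $\Z_2\times B\Z_2$ in dimensions one and two, and they indicate how it generalizes to higher dimensions. That the sphere is the obstruction to stability is due to Freed and Hopkins~\cite[Section 7]{FH}. The order of the sphere in the cut-and-paste group is governed by the parity of Euler characteristics, as studied in~\cite{Hoe,HSV}, and \eqref{eq:table} rests on an equivariant version of that relation. All of our theorems concern invertible theories.

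\section{Setup}

\subsection{Higher spin}

Fix $n\geq 1$ and a stable tangential structure, that is, a pointed map $\rho\colon BH\to B\Or$ with $BH$ connected. All fibers, pullbacks and colimits are taken in the homotopical sense. We regard $B\Or$ as the infinite loop space of virtual vector spaces of dimension zero, and we use the same letter for a vector space and its image in $B\Or$. We write the $J$-homomorphism $J\colon B\Or\to BGL_1(\Sph)\subset\mathbf{Sp}$ as $W\mapsto S^W$, and $\ominus J$ for $W\mapsto S^{-W}$.

For a space $Y$ over $BH$, let
\[
M(Y)=\colim_Y S^{-\rho}
\]
be its Thom spectrum. Thus $M(BH\times Y)=MTH\wedge Y_+$, and the homotopy groups of this spectrum are the bordism groups $\Omega^H_*(Y)$.

For $0\leq k\leq\infty$, with $\Or_\infty=\Or$, put $P_k=BH\times B\Or_k$ and define $Q_k$ by the pullback square
\begin{equation}\label{eq:Q}
\begin{CD}
Q_k @>{V}>> B\Or_n\\
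@VVV @VVV\\
P_k @>{(h,W)\,\mapsto\, \rho(h)\oplus W}>> B\Or .
\end{CD}
\end{equation}
The left vertical map induces
\[
q_k\colon M(Q_k)\longrightarrow M(P_k)=MTH\wedge (B\Or_k)_+ .
\]
We have $Q_0=BH_n$, and $q_0$ is the stabilization map $\Sigma^nMTH_n\to MTH$. The space $Q_\infty$ consists of triples $(h,W,V)$ with a path $V\ominus W\simeq\rho(h)$, so it is the space called $B\tilde H_n$ in~\cite{KMS}. The \emph{higher spin action} $\beta\colon B\Or\to\mathbf{Sp}$ on $\Sigma^nMTH_n$ is the left Kan extension of $S^{-V}$ along $W\colon Q_\infty\to B\Or$.

\subsection{Unitarity and higher statistics}

An \emph{invertible field theory} with target a spectrum $E$ is a map $\cZ\colon\Sigma^nMTH_n\to E$. It is \emph{stable} if it factors through $q_0$. The targets of interest are $\Sigma^{n+1}I\Z$, $\Sigma^nIU(1)$ and $\Sigma^nI\C^\times$. We use that $[A,\Sigma^nIU(1)]=\operatorname{Hom}(\pi_nA,U(1))$ for every spectrum $A$, and that there is a cofiber sequence
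\begin{equation}\label{eq:exp}
H\R\longrightarrow IU(1)\longrightarrow \Sigma I\Z
\end{equation}
whose first map is induced by $t\mapsto \exp(2\pi i t)$. The polar decomposition of $\C^\times$ gives $I\C^\times\simeq IU(1)\times H\R$. So a theory with target $\Sigma^nI\C^\times$ consists of a \emph{phase} and a \emph{modulus}.

A theory is \emph{unitary} if it admits a reflection positive structure in the sense of Freed and Hopkins. By~\cite[Theorems 8.20 and 8.29]{FH} this amounts to the following conditions.
\begin{itemize}
\item For $\Sigma^{n+1}I\Z$ and $\Sigma^nIU(1)$: the theory is stable.
\item For $\Sigma^nI\C^\times$: the phase is stable, and the modulus is an Euler theory $X\mapsto\lambda^{\chi(X)}$ with $\lambda>0$. That is, the modulus is a real multiple of the twisted Euler class.
\end{itemize}
The structures treated in~\cite{FH} come from compact Lie groups. Following~\cite{KMS}, we use the same description of unitarity for all $H$.

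The \emph{higher statistics action} on $\Sigma^{n+1}I\Z$ and on $\Sigma^nIU(1)$ is the action $\ominus J_E\colon W\mapsto S^{-W}\wedge E$ of~\cite{KMS}. On $I\C^\times$ that formula would make a reflection act on $\C^\times$ by inversion. We therefore define higher statistics on $\Sigma^nI\C^\times$ to be $\ominus J$ on the factor $IU(1)$ and trivial on the factor $H\R$. Its restriction to $\Or_1$ is complex conjugation, as in~\cite[Section 6.3]{FH}. The other choice is discussed in Remark~\ref{rem:inversion}.

\subsection{Equivariant theories}

\begin{definition}
An \emph{$\Or_k$-equivariant theory} is a map from the higher spin action to the higher statistics action, both restricted to $B\Or_k$. The equivariance data is called a \emph{reflection structure} if $k=1$ and a \emph{higher spin-statistics connection} if $k=\infty$.
\end{definition}

\begin{lemma}\label{lem:orbits}
Let $L\colon B\Or\to BGL_1(\Sph)$ be a pointed map, and let $\Or$ act on a spectrum $E$ by $W\mapsto L(W)\wedge E$. The space of $\Or_k$-equivariant maps $\Sigma^nMTH_n\to E$ is
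\[
\Map\bigl(\colim_{Q_k}(S^{-V}\wedge L(W)^{-1}),\,E\bigr).
\]
For $L=\ominus J$ this is $\Map(M(Q_k),E)$. Restriction to $\Or_l\subset \Or_k$ is restriction along $Q_l\to Q_k$.
\end{lemma}

\begin{proof}
A left Kan extension along a map of spaces is computed by taking colimits over the fibers. Hence $\beta|_{B\Or_k}$ is the Kan extension of $S^{-V}$ along $Q_k\to B\Or_k$. By adjunction, an equivariant map is a map $S^{-V}\to L(W)\wedge E$ of functors on $Q_k$. Smashing with $L(W)^{-1}$ gives the formula, naturally in $k$. Finally, \eqref{eq:Q} gives $S^{-V}\wedge S^W\simeq S^{-\rho}$ on $Q_k$.
\end{proof}

\subsection{The sign of the sphere}\label{sec:sign}

Let $F_k$ be the fiber of $q_k$. We give $S^n$ the $H_n$-structure it has as the boundary of the disk. We write $\Z^\xi$, $\Q^\xi$ and $\R^\xi$ for the orientation local systems of a bundle $\xi$.

\begin{lemma}\label{lem:fiber}
The spectrum $F_k$ is $(n-1)$-connected. The group $\pi_nF_k$ is cyclic, with a generator which is compatible with increasing $k$ and maps to $[S^n]\in\pi_nM(Q_k)$.

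If $k\geq1$ or $n$ is odd, then $\pi_nF_k=\Z_2$, the group $\pi_{n+1}F_k$ is torsion, and the connecting homomorphism $\pi_{n+1}M(P_k)\to\pi_nF_k$ is
\[
\omega_k\colon\Omega^H_{n+1}(B\Or_k)\longrightarrow\Z_2,\qquad [X,W]\longmapsto \langle w_{n+1}(TX\oplus W),[X]\rangle .
\]
\end{lemma}

\begin{proof}
We use the following classical facts about the fibration $B\Or_n\to B\Or$; see~\cite{Jam} and~\cite[Sections 25 and 38]{Stn}. Its fiber $\Or/\Or_n$ is obtained from $\R P^\infty/\R P^{n-1}$ by attaching cells of dimension greater than $2n$. So it is $(n-1)$-connected, $H_{n+1}(\Or/\Or_n;\Q)=0$, and $H_n(\Or/\Or_n)$ is generated by $S^n=\Or_{n+1}/\Or_n$. As a local system on $B\Or$, this last group is $\Z_2$ for odd $n$ and the orientation system for even $n$. The primary obstruction to a section reduces mod $2$ to $w_{n+1}$.

The map $Q_k\to P_k$ is pulled back from this fibration. The relative Serre spectral sequence and the Thom isomorphism give
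\[
H_s\bigl(P_k;\tilde H_t(\Or/\Or_n)\otimes\Z^\rho\bigr)\Longrightarrow H_{s+t+1}(P_k,Q_k;\Z^\rho)\cong H_{s+t}(F_k).
\]
By the Hurewicz theorem, $F_k$ is $(n-1)$-connected and $\pi_nF_k$ is generated by the sphere $\Or_{n+1}/\Or_n$ in the fiber over the base point. The inclusion of this sphere classifies $TS^n$ with the stable framing it inherits from the disk. This proves the first part.

For odd $n$, the row $t=n$ has coefficients $\Z_2$. For even $n$, it has coefficients $\Z^{\rho\oplus W}\otimes\Z^\rho=\Z^W$. If $k\geq 1$, then $H_0(P_k;\Z^W)=\Z_2$. Moreover $H_s(B\Or_k;\Q^W)=0$ for $s\leq1$, because $B\SO_k$ is simply connected, and so $H_1(P_k;\Q^W)=0$. In both cases we get $\pi_nF_k=\Z_2$ and $H_{n+1}(F_k;\Q)=0$.

It follows that $\pi_nF_k=H_{n+1}(P_k,Q_k;\Z_2)$. The dual group is generated by the mod $2$ primary obstruction, whose image in $H^{n+1}(P_k;\Z_2)$ is $w_{n+1}(\rho\oplus W)$. This identifies the connecting homomorphism.
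\end{proof}

Suppose that $k\geq1$ or $n$ is odd. By Lemma~\ref{lem:fiber} and \eqref{eq:exp},
\begin{equation}\label{eq:sign}
\{\pm1\}\cong[F_k,\Sigma^nIU(1)]\cong[F_k,\Sigma^{n+1}I\Z],
\end{equation}
compatibly with changing $k$.

\begin{definition}
The \emph{sign} of an $\Or_k$-equivariant theory with target $\Sigma^nIU(1)$ or $\Sigma^{n+1}I\Z$ is its restriction along $F_k\to M(Q_k)$, viewed in \eqref{eq:sign}. For the target $\Sigma^nI\C^\times$, it is the sign of the phase.
\end{definition}

For the targets $\Sigma^nIU(1)$ and $\Sigma^nI\C^\times$, Lemma~\ref{lem:fiber} shows that $\cZ(S^n)$ is real and that this is its sign in the usual sense.

\section{Proof of the equivalence theorem}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\cZ\colon\Sigma^nMTH_n\to E$ be an invertible field theory, where $E$ is $\Sigma^{n+1}I\Z$, $\Sigma^nIU(1)$ or $\Sigma^nI\C^\times$.
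\begin{enumerate}
\item[(a)] $\cZ$ admits a higher spin-statistics connection if and only if it is unitary.
\item[(b)] A reflection structure on $\cZ$ extends to a higher spin-statistics connection if and only if its sign is $+1$.
\end{enumerate}
\end{theorem}

For the first two targets, the ``if'' part of (a) is the theorem of~\cite{KMS}. Our proof uses the following result. Another proof of it is given in~\cite{Sch}.

\begin{theorem}[{Mitchell--Priddy \cite[Theorem 4.1]{MP}}]\label{thm:MP}
For every $m\geq1$, the map $\Sigma^\infty_+B\Or_{m-1}\to\Sigma^\infty_+B\Or_m$ has a retraction. Consequently $\Sigma^\infty B\Or_m\simeq\bigvee_{j=1}^m\Sigma^\infty M\Or_j$, where $M\Or_j$ is the Thom space of the universal bundle of rank $j$.
\end{theorem}

Fix $k$. Composing these retractions gives maps $\Sigma^\infty B\Or_m\to\Sigma^\infty B\Or_k$ for all $m\geq k$, which are compatible up to homotopy. They therefore extend over the mapping telescope $\Sigma^\infty B\Or$. Taking the wedge with the identity of $\Sph$, we obtain a retraction
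\begin{equation}\label{eq:retraction}
r_k\colon\Sigma^\infty_+B\Or\longrightarrow\Sigma^\infty_+B\Or_k
\end{equation}
which commutes with the projections to $\Sph$.

We first prove a statement that holds for every target.

\begin{proposition}\label{prop:any}
Let $E$ be any spectrum, with the action $\ominus J_E$.
\begin{enumerate}
\item[(a)] The space of $\Or$-equivariant maps $\Sigma^nMTH_n\to E$ is $\Map(MTH\wedge(B\Or_n)_+,E)$.
\item[(b)] For a theory $\cZ$ with target $E$, let $\operatorname{Stab}(\cZ)$ be the space of its factorizations through $MTH$. The space of $\Or$-equivariance data on $\cZ$ is equivalent to
\[
\operatorname{Stab}(\cZ)\times\prod_{j=1}^n\Map(MTH\wedge M\Or_j,E).
\]
\end{enumerate}
In particular, $\cZ$ admits such data if and only if it is stable.
\end{proposition}

\begin{proof}
The shear map $(h,W)\mapsto(h,\rho(h)\oplus W)$ is a self-equivalence of $P_\infty=BH\times B\Or$ over $BH$. It turns the bottom map of \eqref{eq:Q} into the second projection. So $Q_\infty\to P_\infty$ is equivalent, over $BH$, to the inclusion $BH\times B\Or_n\to BH\times B\Or$. Hence $q_\infty$ is equivalent to the inclusion
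\[
MTH\wedge(B\Or_n)_+\longrightarrow MTH\wedge B\Or_+ .
\]
With Lemma~\ref{lem:orbits}, this proves (a).

Let $p\colon M(P_\infty)\to MTH$ be the projection. Smashing $r_n$ with $MTH$ gives a map $r\colon M(P_\infty)\to M(Q_\infty)$ with
\begin{equation}\label{eq:r}
rq_\infty\simeq\mathrm{id},\qquad pq_\infty r\simeq p .
\end{equation}
The inclusion of the locus $W=0$ gives a commutative square
\[
\begin{CD}
\Sigma^nMTH_n @>{q_0}>> MTH\\
@V{u}VV @VV{\bar u}V\\
M(Q_\infty) @>{q_\infty}>> M(P_\infty),
\end{CD}
\]
in which $p\bar u\simeq\mathrm{id}$. Forgetting equivariance data is precomposition with $u$. Put $s=r\bar u$. Then
\[
sq_0\simeq rq_\infty u\simeq u,\qquad (pq_\infty)s\simeq p\bar u\simeq\mathrm{id}.
\]
The second relation says that $s$ is a section of $pq_\infty$, whose fiber is $MTH\wedge B\Or_n$. It therefore gives a splitting
\[
M(Q_\infty)\simeq MTH\vee(MTH\wedge B\Or_n).
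\]
The first relation says that $u$ corresponds to $(q_0,0)$ under this splitting. So the fiber of $u^*$ over $\cZ$ is $\operatorname{Stab}(\cZ)\times\Map(MTH\wedge B\Or_n,E)$. Theorem~\ref{thm:MP} decomposes the second factor.
\end{proof}

Next we extend given equivariance data.

\begin{proposition}\label{prop:extend}
Let $E$ be $\Sigma^{n+1}I\Z$ or $\Sigma^nIU(1)$, and let $1\leq k<\infty$. An $\Or_k$-equivariant theory is the restriction of an $\Or$-equivariant theory if and only if its sign is $+1$.
\end{proposition}

\begin{proof}
By \eqref{eq:r}, the map $F_\infty\to M(Q_\infty)$ is null. So every $\Or$-equivariant theory has sign $+1$, and restriction to $\Or_k$ preserves the sign.

Conversely, suppose $\cZ\colon M(Q_k)\to E$ has sign $+1$. Then it vanishes on $F_k$, so it extends over $M(P_k)=MTH\wedge(B\Or_k)_+$. Using \eqref{eq:retraction}, extend it further to a map $M(P_\infty)\to E$. The composite of this map with $q_\infty$ is an $\Or$-equivariant theory whose restriction to $M(Q_k)$ is $\cZ$.
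\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:any} and~\ref{prop:extend} prove the theorem for the first two targets. They also treat the phase of a theory with target $\Sigma^nI\C^\times$. It remains to treat the modulus.

By Lemma~\ref{lem:orbits} with $L$ constant, the homotopy classes of $\Or_k$-equivariant moduli form the group $H^n(Q_k;\R^V)$. We claim that for $k=1$ and $k=\infty$ this group is spanned by the twisted Euler class $e(V)$.

For these two values of $k$, the deck transformation acts trivially on $H^*(B\SO_k;\R)$, so $H^*(B\Or_k;\R^W)=0$. Hence $H^*(P_k;\R^{\rho\oplus W})=0$, and
\[
H^n(Q_k;\R^V)\cong H^{n+1}(P_k,Q_k;\R^{\rho\oplus W}).
\]
By the Serre spectral sequence, the right side embeds in $H^n(\Or/\Or_n;\R)$. That group is zero for odd $n$ and one-dimensional for even $n$. For even $n$ we have $e(V)\neq0$, because $\chi(S^n)=2$. This proves the claim.

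So the moduli which admit an $\Or$-equivariant structure are exactly the Euler theories, which gives (a). Every $\Or_1$-equivariant modulus is the restriction of an $\Or$-equivariant one, which gives (b).
\end{proof}

\begin{remark}\label{rem:inversion}
Suppose one uses $\ominus J$ on all of $I\C^\times$ instead. By Proposition~\ref{prop:any}, the equivariant theories are then exactly the stable ones. For even $n$, the Euler theory $2^{\chi}$ is unitary and not stable. So with that action the spin-statistics theorem is false.
\end{remark}

\section{Proof of sharpness}

\subsection{Smaller groups}

Let $k_H(n)$ be the least $k\geq1$ such that every $\Or_k$-equivariant theory $\Sigma^nMTH_n\to\Sigma^{n+1}I\Z$ is the restriction of an $\Or$-equivariant one. By Proposition~\ref{prop:extend}, all larger $k$ have the same property.

\begin{theorem}\label{thm:rank}
For every $H$ we have $k_H(n)\leq n+1$. In particular, every $\Or_{n+1}$-equivariant theory with target $\Sigma^{n+1}I\Z$ is unitary. For stable framings, $\SO$, $\Spin$ and $\String$, the value of $k_H(n)$ is given by \eqref{eq:table}. If $n$ is odd and $1\leq k<k_H(n)$, then some $\Or_k$-equivariant theory is not unitary.
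\end{theorem}

The proof uses a criterion which is valid for all $H$.

\begin{lemma}\label{lem:negative}
Let $k\geq1$. There is an $\Or_k$-equivariant theory of sign $-1$ with target $\Sigma^nIU(1)$ if and only if $\omega_k=0$. There is one with target $\Sigma^{n+1}I\Z$ if and only if $\omega_k$ lifts to a homomorphism $\Omega_{n+1}^H(B\Or_k)\to\Z$.
\end{lemma}

\begin{proof}
A map $F_k\to E$ extends over $M(Q_k)$ if and only if it vanishes on $\Sigma^{-1}M(P_k)$. For $E=\Sigma^nIU(1)$, Lemma~\ref{lem:fiber} shows that the nontrivial map restricts to the character $(-1)^{\omega_k}$ of $\pi_{n+1}M(P_k)$. This gives the first statement.

By \eqref{eq:exp}, this character becomes zero in $[\Sigma^{-1}M(P_k),\Sigma^{n+1}I\Z]$ if and only if it equals $\exp(2\pi if)$ for a real-valued homomorphism $f$. That says precisely that $2f$ is an integral lift of $\omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
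Put $N=n+1$. By Proposition~\ref{prop:extend} and Lemma~\ref{lem:negative}, $k_H(n)$ is the least $k\geq1$ for which $\omega_k$ has no integral lift. For $H=\SO,\Spin,\String$, put $d=4,8,16$ respectively, and write
\[
N=ad+b,\qquad 1\leq b\leq d .
\]
In these three cases the claim is that $k_H(n)=b$.

\emph{Upper bounds.} Let $k\geq 1$, and let $Y$ be a closed $H$-manifold of dimension $N-k$ with odd Euler characteristic. Let $X=Y\times(S^1)^k$, with framed circles, and let $W$ be the sum of the M\"obius bundles of the circles. Then $\omega_k[X,W]=\chi(Y)\bmod 2=1$. The class $[X,W]$ is torsion, since it is a product with a class in the finite group $\Omega^{\mathrm{fr}}_1(B\Or_1)$. So $\omega_k$ has no integral lift.

Taking $Y$ to be a point gives $k_H(n)\leq N$. Taking $Y$ to be the $a$-th power of $\C P^2$, $\mathbb HP^2$ or $\mathbb OP^2$ gives $k_H(n)\leq b$ in the three cases.

\emph{Lower bounds.} For stable framings, $\omega_k[X,W]=\langle w_N(W),[X]\rangle$, which vanishes for $k<N$.

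In the other three cases, let $X$ be a closed $H$-manifold of dimension $N$. Write $v(\xi)=\Sq^{-1}w(\xi)$ for the total Wu class of a bundle, and put $v_i=v_i(TX)$. Wu's formula says that $\langle \Sq(y),[X]\rangle=\langle v(TX)y,[X]\rangle$ for all $y$. In particular, $v_i=0$ for $2i>N$.

We recall why $v_i=0$ unless $d/2$ divides $i$; compare~\cite{Hoe}. The classes $w_j(TX)$, and hence the $v_j$, vanish for $0<j<d/2$. Let $i=2^s(2t+1)$ with $2^s<d/2$ and $t\geq1$. The Adem relation for $\Sq^{2^s}\Sq^{i-2^s}$ has the form
\[
\Sq^i=\Sq^{2^s}\Sq^{i-2^s}+\sum_{0<c\leq2^{s-1}}\varepsilon_c\,\Sq^{i-c}\Sq^c,\qquad\varepsilon_c\in\Z_2 .
\]
Each $i-c$ has $2$-adic valuation less than $s$. By induction on $s$, the map $\Sq^i$ into $H^N(X;\Z_2)$ is zero. So $v_i=0$.

Now let $W$ have rank $k<b$. We have
\[
\omega_k[X,W]=\sum_i\langle \Sq(v_i)\,w(W),[X]\rangle ,
\]
where $2i$ runs over the multiples of $d$ with $2i\leq N$. The class $\Sq(v_i)w(W)$ lies in degrees at most $2i+k$. So the terms with $2i\leq ad$ vanish. If $b<d$ there are no other terms, and $\omega_k=0$. If $b=d$, only $i=N/2$ remains, and Wu's formula gives
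\begin{align*}
\omega_k[X,W]&=\langle \Sq\bigl(v_{N/2}\,v(W)\bigr),[X]\rangle
=\langle v_{N/2}\;v(TX)\,v(W),[X]\rangle\\
&=\langle v_{N/2}\;v_{N/2}(TX\oplus W),[X]\rangle
=\langle v_{N/2}(TX\oplus W)^2,[X]\rangle .
\end{align*}
The square of a universal Wu class is a polynomial in the $w_j^2$, and $w_j(\xi)^2$ is the reduction of $c_j(\xi\otimes\C)$. Since $X$ is oriented, $\omega_k$ is the reduction of an integral characteristic number. This proves \eqref{eq:table}.

Finally, let $n$ be odd. Then \eqref{eq:sign} also holds for $k=0$, and stable theories have sign $+1$. So the theory underlying an equivariant theory of sign $-1$ is not unitary.
\end{proof}

\subsection{Other statistics}

In the next two proofs we use the following consequence of \eqref{eq:exp}. If $A$ is rationally trivial, then
\begin{equation}\label{eq:torsion}
[A,\Sigma^{m+1}I\Z]\cong\operatorname{Hom}(\pi_mA,U(1)).
\end{equation}

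\begin{theorem}\label{thm:unique}
Let $\Or$ act on $I\Z$ in any way. Suppose that, for all $n$ and $H$, every unitary theory $\Sigma^nMTH_n\to\Sigma^{n+1}I\Z$ admits equivariance data for $\beta$ and this action. Then the action is equivalent to $\ominus J_{I\Z}$.
\end{theorem}

\begin{proof}
By Anderson duality, the endomorphism spectrum of $I\Z$ is $\Sph$. So the action has the form $L\wedge I\Z$ for a pointed map $L\colon B\Or\to BGL_1(\Sph)$. We must show that $\psi(V)=S^{-V}\wedge L(V)^{-1}$ is null. For a pointed space $Y$ over $B\Or$, put $T(Y)=\colim_Y\psi$. The base point gives a map $\Sph\to T(Y)$.

Let $X$ be a connected pointed space, and take $BH=X$ with $\rho$ constant. Then $MTH=\Sigma^\infty_+X$, $Q_0=X\times \Or/\Or_n$ and $Q_\infty=X\times B\Or_n$. By Lemma~\ref{lem:orbits}, equivariant theories are maps out of $X_+\wedge T(B\Or_n)$. Apply the hypothesis, restrict to the base point of $\Or/\Or_n$, and pass to the reduced summand. We find that every map $\Sigma^\infty X\to\Sigma^{n+1}I\Z$ extends over $X\wedge T(B\Or_n)$.

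Let $Y\subset B\Or$ be a finite connected subcomplex containing the base point, and let $A$ be a finite spectrum. For large $n$ we have $Y\subset B\Or_n$ and $\Sigma^nA\simeq\Sigma^\infty X$ for some connected $X$. So every map $A\to\Sigma I\Z$ extends over $A\wedge T(Y)$. If $A$ is rationally trivial, then \eqref{eq:torsion} shows that
\[
\pi_0A\longrightarrow\pi_0(A\wedge T(Y))
\]
is injective.

Let $f\colon F\to\Sph$ be the fiber of $\Sph\to T(Y)$, and let $DF$ be the Spanier--Whitehead dual of the finite spectrum $F$. The class $f\in\pi_0DF$ maps to zero in $\pi_0(DF\wedge T(Y))=[F,T(Y)]$. Taking $A=DF\wedge\Sph/l$ shows that $f$ is divisible by $l$, for every $l\geq 2$. Since $\pi_0DF$ is finitely generated, $f=0$.

Hence $\Sph\to T(Y)$ has a retraction. Its adjoint $\psi|_Y\to\Sph$ is an equivalence at the base point, and so at every point of $Y$. Thus $\psi$ is null on every finite subcomplex of $B\Or$. The homotopy groups of $BGL_1(\Sph)$ are finite, so the $\lim^1$ term in the Milnor sequence vanishes. Therefore $\psi$ is null.
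\end{proof}

\subsection{Larger groups}

Suppose that $J$ factors as a composite of infinite loop maps
\[
B\Or\xrightarrow{\ i\ }BK\xrightarrow{\ J_K\ }BGL_1(\Sph),
\]
where $\pi_0K=\Z_2$ and the homotopy groups of $K$ are finitely generated. Examples are $K=\PL$, $\mathrm{Top}$ and $GL_1(\Sph)$.

A pointed map $\sigma\colon B\to BK$ with $B$ connected defines a stable tangential structure $BH=B\times_{BK}B\Or$. Both actions then extend to $K$. On the target we use $\ominus J_K$. On the source we replace $Q_\infty$ by the space of triples $(y,W,V)\in B\times BK\times B\Or_n$ with a path $i(V)\simeq\sigma(y)\oplus W$. This space is equivalent to $B\times B\Or_n$. So the proof of Lemma~\ref{lem:orbits} identifies $K$-equivariant theories with maps out of
\begin{equation}\label{eq:K}
MTB\wedge(B\Or_n)_+,\qquad\text{where } MTB=\colim_B(\ominus J_K\circ\sigma).
\end{equation}
The underlying theory is the restriction along $BH_n\to B\times B\Or_n$.

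\begin{theorem}\label{thm:maximal}
Suppose $\pi_m\Or\to\pi_mK$ is not surjective for some $m\geq1$. Then, for $n=m+1$ and a suitable $B$, there is a unitary theory $\Sigma^nMTH_n\to\Sigma^{n+1}I\Z$ which admits no $K$-equivariance data.
\end{theorem}

\begin{proof}
Write $K/\Or$ and $K/\Or_n$ for the fibers of $B\Or\to BK$ and $B\Or_n\to BK$. We have $K/\Or=\Omega^\infty A$ for a spectrum $A$. Choose $x\in\pi_mK$ outside the image of $\pi_m\Or$. Its image $\bar x\in\pi_m(K/\Or)=\pi_mA$ is nonzero, so it is not divisible by some integer $l\geq 2$. Let $B$ be the Moore space $S^1\cup_le^2$, with $\sigma$ constant. Then
\[
MTH=\Sigma^\infty_+(B\times K/\Or),\qquad \Sigma^nMTH_n=\Sigma^\infty_+(B\times K/\Or_n),
\]
and \eqref{eq:K} is $\Sigma^\infty_+(B\times B\Or_n)$. Recall that $\Sigma^\infty (B\wedge Y)$ is a natural summand of $\Sigma^\infty_+(B\times Y)$.

The map $B\wedge\bar x\colon \Sigma^\infty (B\wedge S^m)\to B\wedge A$ is nonzero on $\pi_n$, because $\pi_m(A)/l$ injects into $\pi_n(B\wedge A)$. By \eqref{eq:torsion}, there is a map $B\wedge A\to\Sigma^{n+1}I\Z$ whose composite with $B\wedge\bar x$ is nonzero. Precomposing it with the counit $\Sigma^\infty K/\Or\to A$ defines a stable theory $\cZ$.

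By construction, $\cZ$ is nonzero on the map $B\wedge S^m\to B\wedge K/\Or_n$ induced by $x$. This map becomes null in $B\wedge B\Or_n$, because the composite $K\to K/\Or_n\to B\Or_n$ is null. So $\cZ$ does not extend over \eqref{eq:K}.
\end{proof}

\section{Consequences and outlook}\label{sec:outlook}

Proposition~\ref{prop:any}(a) has a physical reading. For the targets $I\Z$ and $IU(1)$, a theory with a higher spin-statistics connection is the same as a unitary theory with an additional internal $\Or_n$ symmetry. Forgetting the connection couples this symmetry to the frame bundle of spacetime. The canonical connection of~\cite{KMS} is the one for which the symmetry acts trivially. For the target $\Sigma^nIU(1)$, Lemma~\ref{lem:fiber} shows that $\operatorname{Stab}(\cZ)$ is empty or contractible. So the connections on a unitary theory are classified by the characters of the reduced bordism group $\tilde\Omega^H_n(B\Or_n)$.

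For some targets, ordinary spin-statistics already forces unitarity. Let $E=\tau_{\geq n-2}\Sigma^nIU(1)$. The space $B\!\operatorname{Aut}(E)$ is $3$-truncated and $\pi_3B\Or=0$, so $\ominus J_E$ factors through $\pi_{\leq1}(\Or)$. If $H$ comes from a fermionic group, then so does the higher spin action~\cite[Section 4]{KMS}. For such $H$, Proposition~\ref{prop:any} shows that a $\pi_{\leq1}(\Or)$-equivariant theory with target $E$ is stable, in every dimension. For $n\leq2$ this covers all theories with target $\Sigma^nIU(1)$.

In dimension three the higher homotopy of $\Or$ is needed. Consider the spin theory with target $\Sigma^3IU(1)$ whose partition function is $-1$ raised to the mod $2$ Kervaire semicharacteristic~\cite{HSV}. Its value on $S^3$ is $-1$. The proof of Theorem~\ref{thm:rank} gives $\omega_3=0$ and $\omega_4\neq0$. By Lemma~\ref{lem:fiber}, two theories with the same value on the sphere differ by a stable theory. Lemma~\ref{lem:negative} therefore shows that this theory is $\Or_3$-equivariant but not $\Or_4$-equivariant. In particular, it has a reflection structure and obeys ordinary spin-statistics. This is the example from the introduction.

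The group $\PL$ appears in proposals for higher unitarity~\cite{Dag}, and the failure of $\PL$-equivariance can already be seen in a free fermion theory. Take $B$ to be the $2$-connected cover of $B\PL$, so that $H=\Spin$. By \eqref{eq:K} and \eqref{eq:retraction}, a $\PL$-equivariant theory with target $\Sigma^nIU(1)$ factors through $MTB\wedge B\Or_+$. So its value on $X$ depends only on the $\PL$ spin bordism class of $X$ together with the stable vector bundle $TX$. A homotopy sphere of dimension at least five is $\PL$ standard, and it is stably parallelizable~\cite{KM}, so its value is $1$. On the other hand, the mod $2$ index of the Dirac operator defines a unitary theory in dimensions $8j+1$ and $8j+2$. For every $j\geq1$ it takes the value $-1$ on some homotopy sphere~\cite{Hit}.

The converse of the spin-statistics theorem needs invertibility. In dimension one, theories with reflection structure and spin-statistics are Hermitian representations of the internal symmetry group~\cite{MS}. Both actions factor through $\pi_{\leq1}(\Or)$ in this case, so there are no higher conditions. The representation of $\Z$ on $\C^2$ generated by $\operatorname{diag}(2,1/2)$ preserves the hyperbolic Hermitian form, but no positive one.

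We have not addressed the forward direction for non-invertible theories, which is expected in~\cite{KMS}. Theorems~\ref{thm:unique} and~\ref{thm:maximal} do constrain the form it can take. Suppose it holds for all $n$ and $H$, for a tower of targets with compatible actions whose invertible objects form $I\Z$. Then the statistics action must restrict to $\ominus J$ on those objects, and the statement cannot extend from $\Or$ to $\PL$ acting through its $J$-homomorphism.

\begin{thebibliography}{KMS}
\small

\bibitem[F+]{Dag} G.~Ferrer, B.~Hungar, T.~Johnson-Freyd, C.~Krulewski, L.~M\"uller, Nivedita, D.~Penneys, D.~Reutter, C.~Scheimbauer, L.~Stehouwer and C.~Vuppulury. Dagger $n$-categories. arXiv:2403.01651.

\bibitem[FH]{FH} D.~S. Freed and M.~J. Hopkins. Reflection positivity and invertible topological phases. \emph{Geom. Topol.} 25 (2021), 1165--1330.

\bibitem[Hit]{Hit} N.~Hitchin. Harmonic spinors. \emph{Adv. Math.} 14 (1974), 1--55.

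\bibitem[Hoe]{Hoe} R.~S. Hoekzema. Manifolds with odd Euler characteristic and higher orientability. \emph{Int. Math. Res. Not.} (2020).

\bibitem[HSV]{HSV} R.~S. Hoekzema, L.~Stehouwer and S.~Vesel\'a. SKK groups of manifolds and non-unitary invertible TQFTs. arXiv:2504.07917.

\bibitem[Jam]{Jam} I.~M. James. \emph{The Topology of Stiefel Manifolds}. Cambridge University Press, 1976.

\bibitem[JF]{JF} T.~Johnson-Freyd. Spin, statistics, orientations, unitarity. \emph{Algebr. Geom. Topol.} 17 (2017), 917--956.

\bibitem[KM]{KM} M.~A. Kervaire and J.~W. Milnor. Groups of homotopy spheres I. \emph{Ann. of Math.} 77 (1963), 504--537.

\bibitem[KMS]{KMS} C.~Krulewski, L.~M\"uller and L.~Stehouwer. A higher spin-statistics theorem for invertible quantum field theories. \emph{Comm. Math. Phys.} (2025). arXiv:2408.03981.

\bibitem[MP]{MP} S.~A. Mitchell and S.~B. Priddy. A double coset formula for Levi subgroups and splitting $BGL_n$. In \emph{Algebraic Topology (Arcata, 1986)}, Lecture Notes in Math. 1370, Springer, 1989, 325--334.

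\bibitem[MS]{MS} L.~M\"uller and L.~Stehouwer. Reflection structures and spin statistics in low dimensions. arXiv:2301.06664.

\bibitem[Sch]{Sch} S.~Schwede. Splittings of global Mackey functors and regularity of equivariant Euler classes. \emph{Proc. Lond. Math. Soc.} 125 (2022). arXiv:2006.09435.

\bibitem[Stn]{Stn} N.~Steenrod. \emph{The Topology of Fibre Bundles}. Princeton University Press, 1951.

\bibitem[Ste]{Ste} L.~Stehouwer. The spin-statistics theorem for topological quantum field theories. arXiv:2403.02282.

\end{thebibliography}

\end{document}
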